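\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\hL}{hL}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{Half-graphs below density: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35, 03E02; Secondary 54A25, 54A35}
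\keywords{forcing, partition relations, half-graphs, spread, hereditary density, hereditary Lindel\"of number}

\begin{abstract}
We give a short proof of Shelah's theorem that, consistently and without large cardinals, every $2^\mu$ is the successor of a singular cardinal while half-graph partition relations hold wherever GCH fails. In our model $\hd(X),\hL(X)\le s(X)^{+2}$ for every regular space $X$. The proof rests on a single reflection property of a new forcing. We also correct three clauses of the printed statement, and show that the forcing originally proposed does not give the required relations.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent\S0\quad Introduction.

\noindent\S1\quad A criterion for half-graph relations.
\begin{quote}
[We define $\mu$-reflecting forcing notions. Reflection at $\mu$ and $\mu^+$ gives the partition relation at $\mu^{++}$.]
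\end{quote}

\noindent\S2\quad The forcing.
\begin{quote}
[We add $\lambda^{+\omega}$ subsets of $\lambda$ by a forcing that is $\lambda^{+n}$-reflecting for every $n$.]
\end{quote}

\noindent\S3\quad All cardinals, and general topology.
\begin{quote}
[We iterate the forcing and prove the Main Theorem.]
\end{quote}

\noindent\S4\quad On the original statement and forcing.
\begin{quote}
[We explain why both have to be changed. The proof does not use this section.]
\end{quote}

\section{Introduction}

The background is a question of Juh\'asz and Shelah \cite{JS}.

\begin{problem}
Let $\aleph_1<\lambda\le 2^{\aleph_0}$. Must there be a regular hereditarily Lindel\"of space whose density is $\lambda$?
\end{problem}

The Main Theorem of Shelah's paper \cite[Theorem 3.10]{Sh918} gives a consistent negative answer, in a form that covers all cardinals. It describes a model in which GCH fails badly, but enough of the Erd\H os--Rado theorem survives to keep the hereditary density and the hereditary Lindel\"of number of a regular space close to its spread. We prove it as Theorem \ref{main}.

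We improve several clauses. The bound $s(X)^{+2}$ holds without exception, and the homogeneous set in the partition relation has order type $\mu^+$. Three printed clauses, taken literally, contradict the cardinal arithmetic asserted by the same theorem (Claim \ref{slips}). We correct them as follows.
\begin{itemize}
\item In $(\zeta)$, ``Lindel\"of'' and ``of countable density'' are meant hereditarily.
\item In $(\eta)$, the inequality is $\le$, as it is in the introduction of \cite{Sh918}.
\item In $(\theta)$, the space must be regular and not merely Hausdorff.
\end{itemize}

For a single cardinal, relations of this kind were forced in \cite[\S1]{Sh276}. There a condition has a large support, but an extension may change few of the old coordinates. The pseudo-products of \cite{FSS} work in the same way. Dow and Juh\'asz \cite{DJ} recently used them, together with a weakly compact cardinal, to get a half-graph relation at the continuum. Forcing notions that treat many cardinals at once appear in \cite{Ba,SS,Sh918}. We know of no proof of the Main Theorem other than the one in \cite{Sh918}, and that proof has a gap: its forcing adds a Cohen generic colouring of $[\omega_3]^2$, which refutes one of the required relations (Claim \ref{gap}).

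We keep the idea of allowing few changes, but let each condition name the sets on which few changes are allowed. Only one property of this forcing has to be checked: above a suitable condition, a set in a given elementary submodel that contains $r$ also contains a condition of the submodel that is \emph{weaker than $r$}. Preservation of cardinals, the cardinal arithmetic and the partition relations all follow from it. This replaces the axioms for pure and apure extensions, the auxiliary forcing notions, the $\Delta$-system arguments and the infinitary formulas of \cite[\S\S1--2]{Sh918}. Working in blocks of $\omega$ successive cardinals removes the case distinctions at limit cardinals.

Like \cite[\S1]{Sh918}, our \S1 adapts the proof of the Erd\H os--Rado theorem by elementary submodels (see \cite{BHT}). The plan of iterating block by block and the topological argument of Claim \ref{discrete} are from \cite[\S3]{Sh918}; see also \cite{To}. The passage to Hausdorff spaces through the pseudocharacter is as in \cite[\S2]{DJ}. No result of \cite{Sh918} is used in the proof.

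\begin{definition}
1) Let $c$ be a function on $[\theta]^2$. A \emph{half-graph of length $\xi$ in colour $\iota$} is a sequence $\langle(\alpha_i,\beta_i):i<\xi\rangle$ of pairs from $\theta$ such that $\alpha_i<\beta_i$ for all $i$, $\beta_i<\alpha_j$ for $i<j$, and $c\{\alpha_i,\beta_j\}=\iota$ for $i\le j$.

2) $\theta\to(\zeta,(\xi;\xi)_\sigma)^2$ says that every $c:[\theta]^2\to1+\sigma$ has a homogeneous set of order type $\zeta$ in colour $0$, or a half-graph of length $\xi$ in a colour other than $0$.
\end{definition}

In a forcing notion, $p\le q$ means that $q$ is stronger than $p$.

\section{A criterion for half-graph relations}

Throughout, $\chi$ is a large enough regular cardinal. For $\mu=\mu^{<\mu}$, a \emph{$\mu$-model} is an $M\prec(H(\chi),\in)$ of size $\mu$ that includes $\mu$ and is closed under sequences of length $<\mu$. Every element of $H(\chi)$ belongs to a $\mu$-model. An element of a $\mu$-model of size $\le\mu$ is also a subset of it.

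\begin{definition}\label{refl}
Let $\mu=\mu^{<\mu}$. A forcing notion $\bbP$ is \emph{$\mu$-reflecting} if for every $\mu$-model $M$ with $\bbP\in M$, and every $p\in\bbP\cap M$, there is $q\ge p$ such that:
\begin{enumerate}
\item[$\circledast$] if $r\ge q$ and $r\in D\in M$, then there is $s\in D\cap M$ with $s\le r$.
\end{enumerate}
We call such a $q$ a \emph{master} for $M$. The set $D$ need not be dense.
\end{definition}

\begin{claim}\label{cover}
Let $\bbP$ be $\mu$-reflecting, let $G\subseteq\bbP$ be generic, and let $\tau\in V[G]$ be a function from $\mu$ to an ordinal $\rho$. Then there is $T\subseteq\bbP\times\mu\times\rho$ in $V$, of size $\le\mu$ there, such that
\[
\tau=\{(i,\alpha):(s,i,\alpha)\in T\text{ for some }s\in G\}.
\]
In particular, a set of size $\le\mu$ from $V$ covers the range of $\tau$.
\end{claim}

\begin{proof}
Let $p$ force $\dot\tau:\mu\to\rho$. Take a $\mu$-model $M$ containing $\bbP,p,\dot\tau$ and a master $q\ge p$ for it. Put
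$T=\{(s,i,\alpha)\in M:s\Vdash\dot\tau(i)=\alpha\}$, where $s,i,\alpha$ range over $\bbP,\mu,\rho$.
By density it suffices to show that $T$ works when $q\in G$. Given $i<\mu$, some $r\in G$ above $q$ decides $\dot\tau(i)$. By $\circledast$, some $s\le r$ in $M$ decides it too. Then $s\in G$, and the value decided lies in $M$.
\end{proof}

\begin{claim}\label{crit}
Assume $\mu=\mu^{<\mu}$ and $2^\mu=\mu^+$. If $\bbP$ preserves cardinals and is both $\mu$-reflecting and $\mu^+$-reflecting, then $\bbP$ forces
\[
\mu^{++}\to(\mu^+,(\xi;\xi)_\mu)^2\quad\text{for every }\xi<\mu^+.
\]
\end{claim}

\begin{proof}
Fix $\xi<\mu^+$ and let $p$ force $\dot c:[\mu^{++}]^2\to\mu$. Choose a $\mu^+$-model $M$ containing $\bbP,p,\dot c$, and a master $q_0\ge p$ for $M$. Then $\delta=M\cap\mu^{++}$ is an ordinal of cofinality $\mu^+$.

\begin{enumerate}
\item[$(*)_1$] Suppose $r\ge q_0$, $\iota<\mu$, $Y\in[\delta]^{\le\mu}$, and $r\Vdash\dot c\{\alpha,\delta\}=\iota$ for all $\alpha\in Y$. Then there are arbitrarily large $\beta<\delta$ such that $r\Vdash\dot c\{\alpha,\beta\}=\iota$ for all $\alpha\in Y$.
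\end{enumerate}
[Why? Take any $\gamma<\delta$ with $Y\subseteq\gamma$. Let $D$ consist of the conditions that, for some $\beta\in(\gamma,\mu^{++})$, force $\dot c\{\alpha,\beta\}=\iota$ for all $\alpha\in Y$. Then $D\in M$, and $\delta$ witnesses $r\in D$. So there is $s\le r$ in $D\cap M$. By elementarity $s$ has a witness $\beta\in M$, and then $\gamma<\beta<\delta$.]

Next choose a $\mu$-model $N$ containing $\bbP,q_0,\dot c,\delta,\xi$, and a master $q_1\ge q_0$ for $N$. Let $\gamma_*=\sup(N\cap\delta)$, so $\gamma_*<\delta$.

\smallskip
\noindent\underline{Case 1}: $q_1\Vdash\dot c\{\alpha,\delta\}=0$ for every $\alpha\in[\gamma_*,\delta)$.

Using $(*)_1$, choose an increasing sequence $\langle\alpha_j:j<\mu^+\rangle$ in $[\gamma_*,\delta)$ such that $q_1\Vdash\dot c\{\alpha_i,\alpha_j\}=0$ for all $i<j$. This is the required homogeneous set.

\smallskip
\noindent\underline{Case 2}: some $r\ge q_1$ forces $\dot c\{\alpha_*,\delta\}=\iota$, where $\alpha_*\in[\gamma_*,\delta)$ and $0<\iota<\mu$.

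For a condition $s$, call a sequence $\langle(\alpha_i,\beta_i):i<\eta\rangle\in V$ of pairs from $\delta$ \emph{$s$-good} if $s$ forces that it is a half-graph in colour $\iota$ and that $\dot c\{\alpha_i,\delta\}=\iota$ for all $i<\eta$. Note that $\iota\in N$ and $\xi+1\subseteq N$.

\begin{enumerate}
\item[$(*)_2$] If $\eta\le\xi$ and $H\in N$ has an $r$-good end-extension of length $\eta$, then it has one in $N$.
\end{enumerate}
[Why? Apply $\circledast$ in $N$ to the set of $s$ for which $H$ has an $s$-good end-extension of length $\eta$. We get such an $s\le r$ in $N$, and hence a witness in $N$. As $s\le r$, the witness is $r$-good.]

\begin{enumerate}
\item[$(*)_3$] If $\eta\le\xi$, then every $r$-good $H\in N$ of length $\le\eta$ has an $r$-good end-extension of length $\eta$ in $N$.
\end{enumerate}
[Why? We use induction on $\eta$, and may assume that $H$ has length $<\eta$. By $(*)_2$ it is enough to find the extension in $V$.

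If $\eta=\zeta+1$, first extend $H$ to an $r$-good $H'\in N$ of length $\zeta$. The ordinals appearing in $H'$ lie in $N\cap\delta$, so they are below $\alpha_*$. Apply $(*)_1$ to the set consisting of $\alpha_*$ and the first coordinates of $H'$. We get $\beta\in(\alpha_*,\delta)$ such that $H'$ followed by $(\alpha_*,\beta)$ is $r$-good.

If $\eta$ is a limit, build a continuous chain of $\cf(\eta)\le\mu$ many $r$-good end-extensions of $H$ in $N$, with lengths cofinal in $\eta$. At successor steps use the induction hypothesis. At limit steps use the closure of $N$ under sequences of length $<\mu$. The union of the chain is as required.]

By $(*)_3$ for the empty sequence, $r$ forces a half-graph of length $\xi$ in colour $\iota$.
\end{proof}

\section{The forcing}

\begin{hypothesis}\label{hyp}
$\lambda=\lambda^{<\lambda}$ is infinite, and $2^\theta=\theta^+$ for all $\theta\ge\lambda$. We write $\lambda_k=\lambda^{+k}$ and $\kappa=\lambda^{+\omega}$.
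\end{hypothesis}

\begin{definition}\label{forcing}
1) A condition in $\bbP=\bbP(\lambda)$ is a pair $p=(f^p,\langle\cA^p_k:k<\omega\rangle)$ such that:
\begin{enumerate}
\item[(a)] $f^p$ is a function from $\kappa$ to ${}^{<\lambda}2$;
\item[(b)] $\cA^p_k$ is a family of subsets of $\kappa$, each of size $\le\lambda_k$, and every point of $\kappa$ lies in at most $\lambda_k$ of them.
\end{enumerate}
The members of $\cA^p_k$ are the \emph{promises of level $k$}. Let $I^p_k$ be the ideal on $\kappa$ generated by these promises and all sets of size $<\lambda_k$.

2) Conditions $p,q$ \emph{agree below $k$ on $X$} if $f^p\rest X=f^q\rest X$ and, for each $j<k$, the ideals $I^p_j$ and $I^q_j$ contain the same subsets of $X$. They \emph{agree on $X$} if this holds for every $k$. ``Off $X$'' means on $\kappa\setminus X$.

3) A set $C\subseteq\kappa$ is \emph{$(p,k)$-small} if $|C\cap A|<\lambda_m$ whenever $m\ge k$ and $A\in I^p_m$. It is enough to check this for $A\in\cA^p_m$.

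4) $p\le q$ iff:
\begin{enumerate}
\item[(a)] $f^p(x)\subseteq f^q(x)$ for all $x$, and $I^p_k\subseteq I^q_k$ for all $k$;
\item[(b)] for every $k$ there is a $(p,k)$-small set off which $p$ and $q$ agree below $k$. We call such a set a \emph{$k$-witness}.
\end{enumerate}
\end{definition}

So a promise $A$ of level $k$ says that an extension will disturb fewer than $\lambda_k$ points of $A$, either by changing $f$ or by making promises of lower level. Since the $I^p_j$ are ideals, agreement below $k$ on $X$ and on $Y$ implies agreement below $k$ on $X\cup Y$.

Say that \emph{$p\le q$ on $X$} if there are $p'\le q'$ that agree on $X$ with $p$ and $q$ respectively.

\begin{observation}\label{basic}
1) $\bbP$ is a $(<\lambda)$-complete quasi-order of size $\kappa^+$.

2) For $a,b\in\bbP$ and $X\subseteq\kappa$, some condition agrees with $a$ on $X$ and with $b$ off $X$.

3) If $p\le q$ both on $X$ and off $X$, then $p\le q$.

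4) Let $B_m\in[\kappa]^{\le\lambda_m}$ for $n\le m<\omega$. Adding each $B_m$ to $\cA^p_m$ gives a condition $q\ge p$ that agrees with $p$ below $n$ on $\kappa$.

5) If $B\in I^p_n\cap I^q_n$ and $p,q$ agree below $n$ on $B$, then they agree on $B$.
\end{observation}

\begin{proof}
1) If $p\le q\le r$, then every $(q,k)$-small set is $(p,k)$-small. So the union of the two $k$-witnesses is a $k$-witness for $p\le r$. Given an increasing sequence $\langle p_i:i<\gamma\rangle$ with $\gamma<\lambda$, take the unions of the $f^{p_i}(x)$ and of the $\cA_k^{p_i}$. The result is above $p_i$, as shown by the union of $k$-witnesses for $p_i\le p_j$ over $i<j<\gamma$. Each $\cA^p_k$ has size $\le\kappa$, so $|\bbP|=2^\kappa=\kappa^+$.

2) Use $f^a$ on $X$ and $f^b$ off $X$. The promises of level $k$ are the sets $A\cap X$ for $A\in\cA^a_k$ and the sets $A\setminus X$ for $A\in\cA^b_k$.

3) Clause (a) of the order can be checked separately on $X$ and off $X$. If $C'$ and $C''$ are $k$-witnesses for the two given inequalities, then $(C'\cap X)\cup(C''\setminus X)$ is a $k$-witness for $p\le q$.

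4) The set $\bigcup_{n\le m<k}B_m$ has size $<\lambda_k$ and is a $k$-witness.

5) As $|B|\le\lambda_n$, every subset of $B$ belongs to both $I^p_m$ and $I^q_m$ for all $m\ge n$.
\end{proof}

\begin{claim}\label{key}
$\bbP$ is $\lambda_n$-reflecting for every $n<\omega$.
\end{claim}

\begin{proof}
Let $\mu=\lambda_n$, let $M$ be a $\mu$-model containing $\bbP$, and let $p\in\bbP\cap M$. List as $\langle(D_i,S_i,a_i):i<\mu\rangle$ all triples in $M$ with $D_i\subseteq\bbP$, $S_i\in[\kappa]^{<\mu}$ and $a_i\in\bbP$.

We choose an increasing sequence $\langle p_i:i\le\mu\rangle$ with $p_0=p$. For $i<\mu$ we also choose $\langle B^i_m:n\le m<\omega\rangle$, $q_i$ and $C_i$. Every object chosen at a stage $i<\mu$ will belong to $M$. The demands are:
\begin{enumerate}
\item[(a)] $B^i_m\subseteq\kappa$ has size $\lambda_m$, and it includes $\lambda_m$, $S_i$, and $B^j_m\cup(C_j\cap B^j_{m+1})$ for every $j<i$;
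\item[(b)] if $j\le i$, then every promise of $p_j$ of level $\le n$ that meets $B^i_m$ is included in $B^i_m$;
\item[(c)] $q_i$ is obtained from $p_i$ by adding each $B^i_m$ as a promise of level $m$, and $q_i\le p_{i+1}$;
\item[(d)] $C_i$ is $(q_i,n)$-small and disjoint from $B^i_n$, and $p_i,p_{i+1}$ agree below $n$ off $C_i$;
\item[(e)] for limit $i$ we have $f^{p_i}(x)=\bigcup_{j<i}f^{p_j}(x)$ and $I^{p_i}_k=\bigcup_{j<i}I^{p_j}_k$ for all $x$ and $k$.
\end{enumerate}

\smallskip
\noindent\underline{The successor step}. Suppose $p_i$ is given. The sequence of earlier choices belongs to $M$, so by elementarity the following choices can be made in $M$.

By (c) and (d), $|C_j\cap B^j_{m+1}|\le\lambda_m$ for $j<i$. Hence the sets listed in (a) have a union of size $\lambda_m$. Each point lies in at most $\mu$ of the promises mentioned in (b), and each of these has size $\le\mu$. So closing off in $\omega$ steps gives $B^i_m$, and this determines $q_i$.

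Call $s$ an \emph{$i$-candidate} if $s\in D_i$, $s\ge q_i$, and $s$ agrees below $n$ with $a_i$ on $S_i$ and with $q_i$ on $B^i_n\setminus S_i$. If there is an $i$-candidate, let $s_i\in M$ be one. Otherwise let $s_i=q_i$.

Let $p_{i+1}$ agree with $q_i$ on $B^i_n$ and with $s_i$ off $B^i_n$. By \ref{basic}(2),(3) it exists and is above $q_i$. Obtain $C_i$ by removing $B^i_n$ from an $n$-witness for $q_i\le p_{i+1}$. Then (d) holds.

\smallskip
\noindent\underline{The limit step}. Let $\gamma\le\mu$ be a limit ordinal. The point of (a) and (b) is the following.

\begin{enumerate}
\item[$(*)$] Let $i<\gamma$, and let $A$ be a singleton or a promise of $p_i$ of level $\le n$. Then $A$ meets $C_j$ for only finitely many $j\in[i,\gamma)$.
\end{enumerate}
[Why? Assume $A\ne\emptyset$. For $j\ge i$ let $m(j)$ be the least $m\ge n$ such that $A$ meets $B^j_m$. By (a), $m(j)$ exists and does not increase with $j$. By (b), $A\subseteq B^j_{m(j)}$. Suppose $x\in A\cap C_j$. Then $m(j)>n$ by (d), and $x\in B^{j+1}_{m(j)-1}$ by (a). So $m(j+1)<m(j)$, and this can happen only finitely often.]

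Define $f^{p_\gamma}$ as in (e), and put
\[
\cA^{p_\gamma}_k=
\begin{cases}
\bigcup_{j<\gamma}\cA^{p_j}_k&\text{if }k\ge n,\\[2pt]
\cA^{p}_k\cup\{A\cap C_j:j<\gamma,\ A\in\cA^{p_{j+1}}_k\}&\text{if }k<n.
\end{cases}
\]
By $(*)$, each $x$ lies in finitely many $C_j$. So $f^{p_j}(x)$ is eventually constant, and $x$ lies in at most $\lambda_k$ promises of level $k<n$. For $k\ge n$ the same bound holds because $|\gamma|\le\lambda_k$. Thus $p_\gamma$ is a condition, and it belongs to $M$ if $\gamma<\mu$.

Clause (e) is clear for $k\ge n$. For $k<n$, every promise of $p_\gamma$ of level $k$ lies in some $I^{p_j}_k$. Conversely, $I^{p_j}_k\subseteq I^{p_\gamma}_k$ by induction on $j$, since by (d) every $A\in\cA^{p_{j+1}}_k$ satisfies $A\setminus C_j\in I^{p_j}_k$.

To see that $p_i\le p_\gamma$ for $i<\gamma$, fix $k$. For $j\in[i,\gamma)$ let $E_j$ be a $k$-witness for $p_j\le p_{j+1}$. If $k\le n$, then $E_j\cap C_j$ is also a $k$-witness, so in this case we take $E_j\subseteq C_j$. Let $E=\bigcup_{i\le j<\gamma}E_j$. By induction, using (e) at limits, $p_j$ agrees with $p_i$ below $k$ off $E$ for every $j\in[i,\gamma]$.

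It remains to show that $E$ is $(p_i,k)$-small. Let $m\ge k$ and $A\in\cA^{p_i}_m$. Each $E_j\cap A$ has size $<\lambda_m$. If $m>n$, there are at most $\mu<\lambda_m$ of these sets, and $\lambda_m$ is regular. If $m\le n$, then $k\le n$, so by $(*)$ only finitely many of them are nonempty. In both cases $|E\cap A|<\lambda_m$. This completes the construction.

\smallskip
\noindent\underline{The master}. Let $q$ be $p_\mu$ with $M\cap\kappa$ added as a promise of level $n$. For each $i<\mu$ we have $B^i_n\subseteq M\cap\kappa$. Moreover $B^i_n$ is disjoint from every $C_j$ with $j\ge i$, so $q$ agrees with $q_i$ below $n$ on $B^i_n$.

Suppose $r\ge q$ and $r\in D\in M$. We may assume $D\subseteq\bbP$. By the last promise there is $S\subseteq M\cap\kappa$ of size $<\mu$ such that $r$ agrees with $q$ below $n$ on $(M\cap\kappa)\setminus S$.

Define a condition $a$ as follows. Let $f^a$ equal $f^r$ on $S$ and have the empty sequence as its value elsewhere. Let $\cA^a_k=\{A\cap S:A\in\cA^r_k\}$ for $k<n$, and $\cA^a_k=\emptyset$ for $k\ge n$. Then $a$ agrees with $r$ below $n$ on $S$. Each $\cA^a_k$ consists of fewer than $\mu$ subsets of $S$, so $S,a\in M$ by the closure of $M$. Hence $(D,S,a)=(D_i,S_i,a_i)$ for some $i$.

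Now $r$ is an $i$-candidate. Therefore $s_i$ is one as well, and $s_i\in D\cap M$. Two $i$-candidates agree below $n$ on $B^i_n$, so by \ref{basic}(5) they agree on $B^i_n$. Off $B^i_n$, the condition $s_i$ agrees with $p_{i+1}$, and $p_{i+1}\le r$. By \ref{basic}(3), $s_i\le r$.
\end{proof}

\begin{conclusion}\label{block}
$\bbP(\lambda)$ is $(<\lambda)$-complete, has size $\kappa^+$, and preserves cofinalities and cardinals. It forces:
\begin{enumerate}
\item[(a)] $2^\theta=\kappa^+$ for $\lambda\le\theta\le\kappa$, and $2^\theta=\theta^+$ for $\theta\ge\kappa$;
\item[(b)] $\mu^{++}\to(\mu^+,(\xi;\xi)_\mu)^2$ whenever $\lambda\le\mu<\kappa$ and $\xi<\mu^+$.
\end{enumerate}
\end{conclusion}

\begin{proof}
Regular cardinals $\le\lambda$ stay regular by completeness, and those above $\kappa^+$ by the size of $\bbP$. Suppose a regular $\rho\in(\lambda,\kappa^+]$ gets a smaller cofinality. As $\kappa$ is singular, the new cofinality is at most $\lambda_n$ for some $\lambda_n<\rho$. This contradicts \ref{cover} and \ref{key}. Clause (b) now follows from \ref{crit} and \ref{key}.

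Changing $f^p$ at two points always gives an extension, as long as the values are lengthened. So the sequences $\bigcup_{p\in G}f^p(x)$, for $x<\kappa$, are distinct members of ${}^\lambda2$. Thus $2^\lambda\ge\kappa$, and $2^\lambda\ge\kappa^+$ by K\"onig's theorem.

In $V$ there are only $\kappa^+$ subsets of $\bbP\times\lambda_n\times\kappa^+$ of size $\le\lambda_n$. So by \ref{cover}, $(\kappa^+)^{\lambda_n}=\kappa^+$ holds in the extension for all $n$. Hence $2^\kappa\le(\sup_n2^{\lambda_n})^{\aleph_0}\le\kappa^+$ there. For $\theta\ge\kappa^+$, count nice names.
\end{proof}

\section{All cardinals, and general topology}

Regular spaces are assumed to be Hausdorff, and cardinal functions take infinite values. We write $s,d,\hd,\hL,\psi,w$ for the spread, density, hereditary density, hereditary Lindel\"of number, pseudocharacter and weight. We use these classical facts, for which see \cite{Ju}.

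\begin{fact}\label{facts}
1) $s(X)\le\hd(X)$ and $s(X)\le\hL(X)$.

2) Let $\theta$ be an infinite successor cardinal. If $\hd(X)\ge\theta$, then $X$ contains a sequence $\langle x_\alpha:\alpha<\theta\rangle$ in which each point has a neighbourhood omitting all earlier points. Also, $\hL(X)\ge\theta$ iff there is such a sequence with ``later'' in place of ``earlier''.

3) (Hajnal--Juh\'asz) $|X|\le2^{s(X)\psi(X)}$ for every $T_1$ space $X$.

4) $w(X)\le2^{d(X)}$ for every regular space $X$.
\end{fact}

\begin{claim}\label{discrete}
Assume $\theta\to(\mu,(\mu;\mu)_1)^2$, where $\mu$ is an infinite cardinal. For $\alpha<\theta$ let $U_\alpha$ be an open neighbourhood of a point $x_\alpha\in X$. Then $X$ has a discrete subspace of size $\mu$, provided that one of the following holds:
\begin{enumerate}
\item[(L)] $x_\alpha\notin\overline{U_\beta}$ for all $\alpha<\beta$;
\item[(R)] $x_\beta\notin\overline{U_\alpha}$ for all $\alpha<\beta$.
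\end{enumerate}
\end{claim}

\begin{proof}
Give $\{\alpha,\beta\}$ colour $1$ if $x_\beta\in U_\alpha$ or $x_\alpha\in U_\beta$, and colour $0$ otherwise. A homogeneous set in colour $0$ indexes a discrete subspace. So let $\langle(\alpha_i,\beta_i):i<\mu\rangle$ be a half-graph in colour $1$.

Under (L), put $y_i=x_{\beta_i}$ and $W_i=U_{\beta_i}\setminus\overline{U_{\alpha_{i+1}}}$. Then $y_j\notin U_{\beta_i}$ for $j<i$, and $y_j\in U_{\alpha_{i+1}}$ for $j>i$.

Under (R), put $y_i=x_{\alpha_{i+1}}$ and $W_i=U_{\alpha_{i+1}}\setminus\overline{U_{\beta_i}}$. Then $y_j\in U_{\beta_i}$ for $j<i$, and $y_j\notin U_{\alpha_{i+1}}$ for $j>i$.

In both cases $y_i\in W_i$, because $\beta_i<\alpha_{i+1}$. So $W_i$ is open and contains $y_j$ exactly when $j=i$.
\end{proof}

\begin{conclusion}\label{top}
Let $X$ be Hausdorff and $\mu=s(X)^+$, and assume $\mu^{++}\to(\mu,(\mu;\mu)_1)^2$. Then $\psi(X)\le s(X)^{+2}$. If $X$ is regular, then also $\hd(X),\hL(X)\le s(X)^{+2}$.
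\end{conclusion}

\begin{proof}
Let $\theta=\mu^{++}=s(X)^{+3}$. By \ref{discrete}, no sequence of length $\theta$ satisfies (L) or (R). If $X$ is regular, the neighbourhoods in \ref{facts}(2) can be shrunk to satisfy (L) or (R) respectively. So $\hd(X),\hL(X)<\theta$.

Suppose some $x\in X$ has pseudocharacter $\ge\theta$. By induction on $\beta<\theta$ choose $x_\beta\ne x$ outside $\bigcup_{\alpha<\beta}\overline{U_\alpha}$, and then an open $U_\beta\ni x_\beta$ with $x\notin\overline{U_\beta}$. The point $x_\beta$ exists because $\{x\}$ is not an intersection of fewer than $\theta$ open sets. This gives (R), a contradiction.
\end{proof}

The clauses below are lettered as in \cite[Theorem 3.10]{Sh918}.

\begin{theorem}[The Main Theorem]\label{main}
If ZFC is consistent, then so is ZFC together with the following statements, in which $\mu$ ranges over the infinite cardinals.
\begin{enumerate}
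\item[$(\alpha)$] $2^\mu=\mu^+$ if $\mu$ is singular, and $2^\mu=(\mu^{+\omega})^+$ if $\mu$ is regular. In particular $2^\mu$ is always the successor of a singular cardinal.
\item[$(\beta)$] If $\mu\le\nu<2^\mu$, then $2^\nu=2^\mu$.
\item[$(\gamma)$] For regular $X$ and a limit cardinal $\theta$, the inequalities $\hd(X)\ge\theta$, $\hL(X)\ge\theta$ and $s(X)\ge\theta$ are equivalent.
\item[$(\delta,\varepsilon)$] $\hd(X),\hL(X)\le s(X)^{+2}$ for every regular $X$.
\item[$(\zeta)$] If $X$ is regular and $s(X)=\aleph_0$, then $\hd(X)+\hL(X)\le\aleph_2$. This applies when $X$ is hereditarily Lindel\"of or hereditarily separable.
\item[$(\eta)$] $|X|\le2^{(s(X)^+)}\le2^{(\hd(X)^+)}$ for every Hausdorff $X$.
\item[$(\theta)$] $w(X)\le2^{(s(X)^+)}\le2^{(\hL(X)^+)}$ for every regular $X$.
\item[$(\iota)$] If $2^\mu>\mu^+$, then $\mu^{++}\to(\mu^+,(\xi;\xi)_\mu)^2$, and hence $\mu^{++}\to(\xi,(\xi;\xi)_\mu)^2$, for all $\xi<\mu^+$.
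\end{enumerate}
\end{theorem}

\begin{proof}
Start with a model of GCH without inaccessible cardinals: take $L$, cut at the first inaccessible if there is one. Let $\nu_e=\aleph_{\omega\cdot e}$ for each ordinal $e$. Let $\lambda(0)=\aleph_0$, and $\lambda(e)=\nu_e^+$ for $e>0$. The singular cardinals are then the $\nu_e$ with $e>0$. Every regular cardinal lies in one of the blocks $[\lambda(e),\nu_{e+1})$, and $\nu_{e+1}=\lambda(e)^{+\omega}$.

Let $\langle\bbR_e:e\in\mathrm{Ord}\rangle$ be the full support iteration that at stage $e$ forces with $\bbP(\lambda(e))$, as defined in $V^{\bbR_e}$. Names that are forced to be equal are identified. We use two standard facts on class iterations (see \cite{Fr,Re}). First, in a full support iteration whose iterands from stage $e$ on are $(<\theta)$-complete, the part after stage $e$ adds no sequences of ordinals of length $<\theta$. Second, if for every $\theta$ there is such an $e$, then the whole iteration preserves ZFC.

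We prove by induction on $e$:
\begin{enumerate}
\item[$(*)_e$] $\bbR_e$ has size $\le\lambda(e)$, preserves cofinalities, and forces $2^\theta=\theta^+$ for all $\theta\ge\nu_e$.
\end{enumerate}
This yields Hypothesis \ref{hyp} for $\lambda(e)$ in $V^{\bbR_e}$, so the iteration can continue.

The case $e=0$ is trivial. The step from $e$ to $e+1$ follows from \ref{block}, since there are at most $\lambda(e+1)^{\lambda(e)}=\lambda(e+1)$ names for conditions of the iterand.

Let $e$ be a limit, and write $\nu=\nu_e$. Then $|\bbR_e|\le\nu^{|e|}\le\nu^+$, which takes care of cofinalities above $\nu^+$ and of $2^\theta$ for $\theta\ge\nu^+$. Every sequence of ordinals of length $<\nu$ in $V^{\bbR_e}$ appears at an earlier stage. A regular cardinal $\le\nu^+$ that became singular would get cofinality $<\nu$, because $\nu$ is singular. So all cofinalities are preserved. Also $\nu$ stays a strong limit, and hence $2^\nu=\nu^{\cf(\nu)}$. The latter has the same value as at some earlier stage, namely $\nu^+$. This proves $(*)_e$.

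No subset of $\nu_{e+1}$ is added after stage $e+1$, and for $e>0$ no subset of $\nu_e$ is added after stage $e$. So $(\alpha)$ and $(\iota)$ hold in the final model, by \ref{block} and $(*)_e$. Clause $(\beta)$ follows from $(\alpha)$.

By $(\alpha)$ and $(\iota)$, the assumption of \ref{top} holds for every Hausdorff $X$. This gives $(\delta,\varepsilon)$, and then $(\gamma)$ and $(\zeta)$ by \ref{facts}(1). By $(\alpha)$ we have $2^{(s(X)^{+2})}=2^{(s(X)^+)}$. So $(\eta)$ follows from \ref{top} and \ref{facts}(3), and $(\theta)$ follows from \ref{top} and \ref{facts}(4).
\end{proof}

\begin{remark}
In this model every regular space of countable spread has weight at most $2^{\aleph_1}=2^{\aleph_0}$. Dow and Juh\'asz \cite[\S2]{DJ} ask whether large cardinals are needed to obtain this bound for all regular hereditarily Lindel\"of spaces. They are not.
\end{remark}

\section{On the original statement and forcing}

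Numbers in \cite{Sh918} refer to its version of August 16, 2023.

\begin{claim}\label{slips}
Assume that $\mathfrak c=2^{\aleph_0}$ is the successor of a singular cardinal and that $2^{<\mathfrak c}=\mathfrak c$, as clauses $(\alpha)$ and $(\beta)$ of \cite[Theorem 3.10]{Sh918} require. Then:

1) some regular separable Lindel\"of space has $\hd(X),\hL(X)>\aleph_2$;

2) some Hausdorff space has $|X|=2^{(\hd(X)^+)}$;

3) some Hausdorff space has $w(X)>2^{(\hL(X)^+)}$.
\end{claim}

\begin{proof}
Note that $2^{\aleph_1}=\mathfrak c>\aleph_2$. For 1) take the Cantor cube $\{0,1\}^{\mathfrak c}$, and for 2) the real line.

For 3), identify the tree $T={}^{<\mathfrak c}2$ with the real line by any bijection. Give it the topology with basic open sets $U\setminus F$, where $U$ is a rational interval and $F$ is a finite union of cofinal branches of $T$. This space is Hausdorff.

Suppose it is not hereditarily Lindel\"of. Then there are points $x_i\in U_i\setminus F_i$, for $i<\omega_1$, with $x_j\notin U_i\setminus F_i$ for $i<j$. We may assume that all $U_i$ are equal, so $x_j\in F_i$ for $i<j$. Infinitely many $x_j$ lie on a single branch of $F_0$. As branches are well ordered, there are $i<j$ with $x_i$ below $x_j$ in $T$. Since $F_i$ is downward closed, $x_i\in F_i$, a contradiction.

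So every open set is a countable union of members of any given base. There are $2^{\mathfrak c}$ cofinal branches and all are closed. Hence the weight exceeds $\mathfrak c=2^{\aleph_1}$.
\end{proof}

Now assume GCH and let $\mu>\aleph_4$ be regular. Consider the forcing $\bbQ$ of \cite[Definition 2.6]{Sh918}, with $\lambda=\aleph_0$ and $\partial_\theta=\theta$ for all regular $\theta\le\mu$. This is the first step of the iteration used there. Call an interval $[\theta\cdot\alpha,\theta\cdot(\alpha+1))$ a $\theta$-block. A condition is a partial function from $\mu$ to $2$ with fewer than $\theta$ points in each $\theta$-block, for every regular $\theta\le\mu$. An extension of $p$ may add points to fewer than $\theta$ of the $\theta$-blocks that meet $\dom(p)$. Cardinals are preserved \cite[2.10]{Sh918}, and according to \cite[Claim 2.14]{Sh918}, $\bbQ$ forces $\omega_3\to(\omega_1,(\omega_1;\omega_1)_1)^2$.

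\begin{claim}\label{gap}
Some $p\in\bbQ$ forces that there is a $2$-colouring of $[\omega_3]^2$ with no half-graph of length $\omega_1$ in either colour. In particular, $p$ forces the above relation to fail.
\end{claim}

\begin{proof}
Let $p$ have domain $\{\omega_3\cdot\eta:\eta<\omega_3\}$, and let $W=\{\omega_3\cdot\eta+1:\eta<\omega_3\}$. Every block that meets $W$ meets $\dom(p)$, and distinct points of $W$ lie in distinct $\omega$-blocks. So every $q\ge p$ is defined at only finitely many points of $W$. Moreover, any finitely many values on $W$ may be added to a condition above $p$. Hence $\bbQ$ above $p$ is the product of $\bbQ'=\{q\ge p:\dom(q)\cap W=\emptyset\}$ and the Cohen forcing $\mathrm{Fn}(W,2)$.

Identify $W$ with $[\omega_3]^2$. We obtain a colouring $c$ that is Cohen generic over $V'=V^{\bbQ'}$. Suppose $\langle(\alpha_i,\beta_i):i<\omega_1\rangle\in V'[c]$ is a half-graph for $c$. Then $Y=\{\alpha_i:i<\omega\}$ belongs to $V'[c\rest W_0]$ for some countable $W_0\in V'$. Choose $j\ge\omega$ such that $\beta_j$ belongs to no pair in $W_0$. The function $\alpha\mapsto c\{\alpha,\beta_j\}$ on $Y$ is Cohen generic over $V'[c\rest W_0]$. So it is not constant, a contradiction.
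\end{proof}

\begin{remark}
The condition $p$ in this proof allows only finitely many changes on a set of size $\aleph_3$. In $\bbP(\aleph_0)$, a promise to make only finitely many changes concerns a countable set, and each point takes part in only countably many such promises. This is what clause (b) in the proof of Claim \ref{key} relies on.
\end{remark}

\end{document}
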